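\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\Ha}{\mathcal{H}^2}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem*{Definition}{Definition}

\title{Frictionless self-contact of energy minimizers\\ in nonlinear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Energy minimizers in three-dimensional nonlinear elasticity, subject to the
non-interpenetration constraint of Ciarlet and Ne\v{c}as, are shown to satisfy
weak forms of the conditions of frictionless, non-adhesive contact. Earlier
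derivations for self-contact require either a regular minimizer or a stored
energy that depends on second gradients. Neither is needed here, which answers
Problem~7 in Ball's list of open problems in elasticity. The proof also shows
that the deformed free boundary has locally finite area and a tangent plane
almost everywhere.
\end{abstract}

\section{Introduction}

An elastic body that is bent or compressed far enough comes into contact with
itself. The standard variational model for this situation is due to Ciarlet and
Ne\v{c}as~\cite{CN}. One minimizes
\begin{equation}\label{energy}
I[\psi]=\int_\B W(\nabla\psi)\,dX+\int_\B U(X,\psi(X))\,dX
\end{equation}
among orientation-preserving deformations $\psi$ of the reference configuration
$\B\subset\R^3$ that satisfy
\begin{equation}\label{CN}
\int_\B\det\nabla\psi\,dX\leq\meas\psi(\B).
\end{equation}
Here $W$ is the stored energy function and $U$ is the potential of the body
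forces. Condition~\eqref{CN} allows different parts of the boundary to touch, but
not to overlap. If $W$ is polyconvex and the energy is coercive, the minimum is
attained~\cite{CN}.

The model prescribes no force between the surfaces in contact, and one expects
them to slide freely. Let $\sigma$ be the Cauchy stress and $n$ the exterior
normal of the deformed body. On the part of the boundary that is not clamped,
the expected condition is
\begin{equation}\label{signorini}
\sigma n=-P\,n,\qquad P\geq0.
\end{equation}
The pressure $P$ should vanish where there is no contact and should be the same
on two surfaces that touch. Ciarlet and Ne\v{c}as derived boundary conditions of
this type for sufficiently smooth minimizers. The minimizers that they construct,
however, are only known to be Sobolev maps. In~\cite[Problem~7]{Ball02}, Ball
asked for a justification of the model: to find variations near the contact
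region which show that the tangential stress vanishes there in some sense. He
identified the difficulty as well. The two surfaces could be wildly deformed and
interlocked, so that any attempt to slide one of them makes it penetrate the
other.

Later work has avoided this difficulty by additional hypotheses.
Schuricht~\cite{S} and Habeck and Schuricht~\cite{HS} used nonsmooth analysis for
contact with a rigid obstacle or with a second body, and located the contact
force in a generalized normal cone. For self-contact, Palmer and Healey~\cite{PH}
obtained~\eqref{signorini} with a measure $P$ for energies that are coercive in
$\nabla^2\psi$, so that all admissible deformations are $C^1$ up to the boundary.
The same regularization underlies the extensions to Lipschitz domains~\cite{P}
and to evolution problems~\cite{KRo,CGK}. For the functional~\eqref{energy}
itself we know of no derivation that applies to the minimizers whose existence
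has been proved.

Our starting point is the work of Calogero and Leonori~\cite{CL} on
self-gravitating bodies. Adapting an argument of Ball~\cite{Ball02}, they derive
the equilibrium equation for an almost everywhere injective minimizer by
\emph{composing} it with a diffeomorphism close to the identity. Composition
preserves injectivity however rough the minimizer is, and its cost is controlled
by the energy. Their diffeomorphisms act on the deformed state and move all
surfaces in contact together, so they cannot detect friction.

We compose on both sides. First we replace $\psi$ by $\psi\circ\phi$, where $\phi$
maps $\B$ \emph{into} itself but not onto itself. The body then retreats inside
its own image and cannot collide with anything. The energy of the discarded
boundary layer is saved, so minimality bounds this energy by a multiple of the
thickness of the layer. This estimate is what rules out wild interlocking. Next,
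at small scales, we use the gap opened by the retreat to slide one surface with a
diffeomorphism of the deformed state. In this way we prove the following for
every minimizer.
\begin{enumerate}
\item Condition~\eqref{signorini} holds in material form, as a limit over thin
boundary layers, with no exceptional set.
\item The deformed free boundary has locally finite area. At almost every point of
it the body asymptotically fills a half-space, and at almost every point of
self-contact exactly two surfaces meet, with opposite normals.
\item The Cauchy traction on each surface, averaged at scale $r$,
satisfies~\eqref{signorini} up to an error that tends to zero in measure as
$r\to0$.
\end{enumerate}
We do not prove that the contact force in the deformed state is a Radon measure,
or that the averaged pressure converges.

Several ingredients are borrowed. Interior variations $\psi\circ\phi$ appear
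in~\cite{Ball02,BOP}, and variations that slip along the boundary are familiar in
geometric function theory~\cite{IO}. Shrinking the reference domain in order to
separate surfaces is used for an approximation purpose in~\cite{KRe}.
Lemma~\ref{gap} below is a quantitative form of the invertibility arguments
of~\cite{Ball81,Sv}. The results are stated in Section~\ref{mainres} and proved in
Section~\ref{proofs}.

\section{Preliminaries and main results}\label{mainres}

Let $\B\subset\R^3$ be a bounded open set with Lipschitz boundary. It may have
several components, so that contact between different bodies is included. The
deformation is prescribed on a closed, possibly empty, set
$\Gamma_0\subset\partial\B$. We assume that the \emph{free boundary}
$\Gamma=\partial\B\setminus\Gamma_0$ is of class $C^2$. Let $d$ be the distance
from $\partial\B$, taken negative outside $\B$. Near $\Gamma$ it is $C^2$, and
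$N=-\nabla d$ extends the exterior unit normal. We set
\[
\B_t=\{X\in\B: d(X)<t\}.
\]
Balls are denoted by $B_r(X)$, with $B_r=B_r(0)$, and $\Ha$ is the two-dimensional
Hausdorff measure. For matrices we write $F:G=\mathrm{Tr}(FG^T)$ and $|F|^2=F:F$.

The stored energy $W$ is a $C^1$ function on the set $\mathbb{M}^3_+$ of matrices
with positive determinant. We shall use the following conditions, in which
$\alpha$ and $K$ are positive constants and $F\in\mathbb{M}^3_+$ is arbitrary.
\begin{itemize}
\item[(w1)] $W(F)\geq\alpha(1+|F|^p)$, for some $p>3$.
\item[(w2)] $|W'(F)F^T|+|F^TW'(F)|\leq K\,W(F)$.
\item[(w3)] $W(F)\geq\alpha|F^{-1}|^q\det F$, for some $q>3$.
\item[(w4)] $W(GF)\leq W(F)+W'(F)F^T:(G-\Id)+K|G-\Id|^2\,W(F)$, whenever
$|G-\Id|\leq1/2$.
\end{itemize}
Adding a constant to $W$ does not change the minimizers. Condition (w2) combines
the two growth conditions used in~\cite{Ball02} for the interior equilibrium
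equations, and (w3) is the invertibility condition of~\cite{Ball81}. No convexity
is assumed; it is needed only for the existence of minimizers.

The potential $U$ is measurable in $X$ and $C^1$ in $x$. We assume that
$U(\cdot,0)\in L^1(\B)$ and that $\nabla_xU$ is bounded on $\B\times B_r$ for
every $r$.

\subsubsection*{The space $\mathscr{A}$}

Let $\zeta:\Gamma_0\to\R^3$ be given. Let $\mathcal{C}\subset\R^3$ be an arbitrary
closed set, whose complement is a rigid obstacle; $\mathcal{C}=\R^3$ is allowed.
Maps in $W^{1,p}(\B)$ are identified with their continuous representatives on
$\overline\B$. We define
\begin{align*}
\mathscr{A}=\Big\{\psi\in W^{1,p}(\B):\ &\det\nabla\psi>0\text{ a.e.},\quad
\int_\B W(\nabla\psi)\,dX<\infty,\\
&\psi=\zeta\text{ on }\Gamma_0,\quad\psi(\overline\B)\subset\mathcal{C},\quad
\psi\text{ satisfies~\eqref{CN}}\Big\}.
\end{align*}
Since $p>3$, the change of variables formula with multiplicity holds~\cite{MM}.
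Hence~\eqref{CN} means that almost every point of $\R^3$ has at most one preimage
in $\B$. Moreover, for $\psi\in\mathscr{A}$, images and preimages of null sets are
null sets.

\begin{Definition}[{\bf Minimizer}]
A map $\psi\in\mathscr{A}$ is a minimizer if $I[\psi]\leq I[\chi]$ for all
$\chi\in\mathscr{A}$ in some $W^{1,p}$-neighbourhood of $\psi$.
\end{Definition}

Given $\psi\in\mathscr{A}$, we write
\[
F=\nabla\psi,\qquad\Sigma=W'(F),\qquad b=-\nabla_xU(\cdot,\psi),\qquad
\sigma=\frac{\Sigma F^T}{\det F}\circ\psi^{-1},
\]
and under an integral sign $W$ stands for $W(F)$. The Cauchy stress $\sigma$ is
extended by zero outside $\psi(\B)$. By (w2) it belongs to $L^1(\R^3)$.

\begin{Lemma}\label{mult}
Let {\rm(w2)} hold. There is a constant $C$ such that, for $F\in\mathbb{M}^3_+$ and
$|G-\Id|\leq1/2$,
\[
|W(FG)-W(F)|+|W(GF)-W(F)|\leq C|G-\Id|\,W(F).
\]
\end{Lemma}
\begin{proof}
Put $L=G-\Id$ and $F_s=F(\Id+sL)$ for $0\leq s\leq1$. Then
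\[
\Big|\frac{d}{ds}W(F_s)\Big|=|F_s^TW'(F_s):(\Id+sL)^{-1}L|\leq2K|L|\,W(F_s).
\]
Gr\"onwall's inequality bounds the first term. The second is treated in the same
way with $(\Id+sL)F$.
\end{proof}

\begin{Lemma}\label{gap}
Let {\rm(w1)} and {\rm(w3)} hold, and let $\psi\in\mathscr{A}$. For a ball
$B_\rho(X)\subset\B$ set
\[
\delta=c\,\rho\Big(\rho^{-3}\int_{B_\rho(X)}W\,dY\Big)^{-1/(q-3)},
\]
where $c>0$ depends only on $\alpha$ and $q$. Then $B_\delta(\psi(X))$ is contained
in $\psi(B_\rho(X))$ and does not meet $\psi(\overline\B\setminus B_\rho(X))$. In
particular, $\psi$ is open on $\B$, and $\psi(X)\neq\psi(Y)$ whenever $X\in\B$ and
$Y\in\overline\B\setminus\{X\}$.
\end{Lemma}
\begin{proof}
Take $f\in C_c^\infty(B_\rho(X))$ with $f(X)=1$ and $|\nabla f|\leq2/\rho$. Define
$h=f\circ\psi^{-1}$ almost everywhere on $\psi(\B)$, and $h=0$ elsewhere. For
$\xi\in C_c^\infty(\R^3;\R^3)$,
\[
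\int_{\R^3}h\,\mathrm{div}\,\xi\,dx=\int_\B f\,(\mathrm{div}\,\xi)(\psi)\det F\,dY
=-\int_\B\xi(\psi)\cdot(\Cof F\,\nabla f)\,dY.
\]
The second equality is Piola's identity. It holds for smooth maps and extends to
$W^{1,p}$ by approximation. Therefore $\nabla h=(F^{-T}\nabla f)\circ\psi^{-1}$,
and by (w3)
\[
\|\nabla h\|^q_{L^q(\R^3)}\leq C\rho^{-q}\int_{B_\rho(X)}W\,dY.
\]
By Morrey's inequality $h$ has a continuous representative, and
$|h(x)-h(y)|\leq1/2$ for $|x-y|<\delta$ if $c$ is small. We have $h\circ\psi=f$
almost everywhere, hence everywhere on $\overline\B$. Thus $h\geq1/2$ on
$B_\delta(\psi(X))$. Both assertions follow, because $h$ vanishes outside the
compact set $\psi(\supp f)$ and also on $\psi(\overline\B\setminus B_\rho(X))$.
\end{proof}

We shall use repeatedly that, as a consequence,
$\partial\psi(V)\subset\psi(\partial V)$ for every open set $V\subset\B$.

\subsubsection*{Main results}

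Let $\mathscr{V}$ be the space of $C^1$ vector fields with compact support in
$\R^3\setminus\Gamma_0$. They need not vanish on $\Gamma$.

\begin{Theorem}\label{material}
Let {\rm(w1)} and {\rm(w2)} hold, and let $\psi$ be a minimizer.
\begin{itemize}
\item[\rm(i)] For every $C^1$ vector field $\eta$ with compact support in
$\mathrm{int}\,\mathcal{C}\setminus\psi(\Gamma_0)$,
\[
\int_{\R^3}\sigma:\nabla\eta\,dx=\int_\B b\cdot\eta(\psi)\,dX.
\]
\item[\rm(ii)] For every $\varphi\in\mathscr{V}$,
\[
\limsup_{t\to0}\frac1t\int_{\B_t}|\varphi|\,W\,dX<\infty.
\]
\item[\rm(iii)] If $\varphi\in\mathscr{V}$ and $\varphi\cdot N\geq0$ on $\Gamma$, then
\begin{equation}\label{weaksignorini}
\limsup_{t\to0}\frac1t\int_{\B_t}(F\varphi)\cdot(\Sigma N)\,dX\leq0.
\end{equation}
In particular, the limit exists and is zero if $\varphi$ is tangent to $\Gamma$.
\end{itemize}
\end{Theorem}

Part (i) is the equation of~\cite{Ball02,CL}, and we include it for completeness.
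Since $\eta$ need not vanish on $\psi(\Gamma)$, it says that the boundary is free
of traction where nothing touches it, and that touching surfaces exert opposite
forces on each other.

Part (iii) supplies the missing condition~\eqref{signorini}. The vector $\Sigma N$
is the traction, and for tangential $\varphi$ the vector $F\varphi$ is tangent to
the deformed surface. Thus the traction does no work in sliding. If $\psi$ happens
to be $C^1$ up to the boundary near a point of $\Gamma$, with $\det F>0$ there,
then~\eqref{weaksignorini} says that $F^T\Sigma N$ is a non-positive multiple of
$N$. This is exactly~\eqref{signorini}.

The next result describes the geometry of the contact.

\begin{Theorem}\label{geometry}
Let {\rm(w1)--(w3)} hold, and let $\psi$ be a minimizer.
\begin{itemize}
\item[\rm(i)] $\psi|_\Gamma\in W^{1,p}_{\mathrm{loc}}(\Gamma)$, and
$\Ha(\psi(E))<\infty$ for every compact set $E\subset\Gamma$.
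\item[\rm(ii)] At almost every $X\in\Gamma$ the map $\psi|_\Gamma$ is
differentiable, its differential has rank two, and the range of the differential
has a unit normal $n=n(X)$ with the following property. For all small $\rho>0$ and
all $\eps\in(0,1)$ there is $\delta>0$ such that, for $|z|<\delta$,
\begin{equation}\label{cones}
\begin{aligned}
z\cdot n<-\eps|z|\ &\Longrightarrow\ \psi(X)+z\in\psi(\B\cap B_\rho(X)),\\
z\cdot n>\eps|z|\ &\Longrightarrow\ \psi(X)+z\notin\psi(\B\cap B_\rho(X)).
\end{aligned}
\end{equation}
\item[\rm(iii)] $\Ha$-almost every point of $\psi(\Gamma)\setminus\psi(\Gamma_0)$
has at most two preimages in $\overline\B$. If it has two, $X$ and $Y$, then
$n(Y)=-n(X)$.
\end{itemize}
\end{Theorem}

With the normal $n$ at our disposal, we can state~\eqref{signorini} for the Cauchy
stress itself. For $X\in\Gamma$, $r>0$ and a $C^1$ vector field $\eta$ supported in
$B_1$, let
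\[
T_{X,r}(\eta)=\frac1{r^3}\int_{\psi(\B\cap B_{\sqrt r}(X))}
\sigma(x):(\nabla\eta)\Big(\frac{x-\psi(X)}r\Big)\,dx.
\]
The intermediate radius $\sqrt r$ only serves to select the material on one side
of the contact. The quantity $T_{X,r}(\eta)$ is the work, per unit area, of the
traction on this material in a virtual displacement of width $r$. For a smooth
deformation it converges to $\int_{n^\perp}(\sigma n)\cdot\eta\,d\Ha$, with
$\sigma n$ evaluated at $X$. The failure of~\eqref{signorini} at scale $r$ is
therefore measured by
\[
\mathfrak{d}(X,r)=\sup\big\{-T_{X,r}(\eta):\ \eta\in C^2_c(B_1;\R^3),\
|\nabla^2\eta|\leq1,\ \eta\cdot n(X)\leq0\text{ on }n(X)^\perp\big\}\geq0.
\]
In particular $|T_{X,r}(\eta)|\leq\mathfrak{d}(X,r)$ for all such $\eta$ that are
tangent to the plane $n(X)^\perp$.

\begin{Theorem}\label{spatial}
Let {\rm(w1)--(w4)} hold, and let $\psi$ be a minimizer. Then, for every compact
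set $E\subset\Gamma$ and every $\delta>0$,
\[
\lim_{r\to0}\Ha\big(\{X\in E:\mathfrak{d}(X,r)>\delta\}\big)=0.
\]
\end{Theorem}

The theorems also apply to self-gravitating bodies, in particular to the isolated
ground states of~\cite{CL} for homogeneous materials. The normalization of the
center of mass used there plays no role, by translation invariance.

\begin{Corollary}\label{gravity}
Let $\Gamma_0=\emptyset$, $\mathcal{C}=\R^3$ and
$0\leq\varrho_{\mathrm{ref}}\in L^\infty(\B)$. Assume {\rm(w1)--(w4)} and
$W(F)\geq\alpha(\det F)^{-s}$ for some $s>2$. Let $\psi$ minimize
\[
\int_\B W(\nabla\psi)\,dX-\frac12\int_\B\int_\B
\frac{\varrho_{\mathrm{ref}}(X)\varrho_{\mathrm{ref}}(Y)}{|\psi(X)-\psi(Y)|}\,dX\,dY
\]
over $\mathscr{A}$. Then the conclusions of Theorems~\ref{material}--\ref{spatial}
hold, with $b$ equal to the self-induced gravitational force. In particular, the
boundary of the deformed body has finite area.
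\end{Corollary}

\subsubsection*{Examples of stored energy functions}

Consider the Ogden-type energy
\[
W(F)=a_0+a_1|F|^p+a_2|\Cof F|^\gamma+a_3(\det F)^{-s},\qquad
p>3,\quad\gamma>3,\quad s>\frac{2\gamma}{\gamma-3},
\]
with positive coefficients. It is polyconvex, isotropic and frame indifferent, and
it satisfies (w1). Young's inequality applied to
$|F^{-1}|^q\det F=|\Cof F|^q(\det F)^{1-q}$ gives (w3) with
$q=\gamma(1+s)/(\gamma+s)>3$. If $w$ is any of the four terms, the quotients
$w(GF)/w(F)$ and $w(FG)/w(F)$ are smooth functions of $G$ on $|G-\Id|\leq1/2$, with
derivatives bounded independently of $F$. This gives (w2) and (w4). Further powers
of $|F|$, $|\Cof F|$ and $\det F$ with positive coefficients may be added without
affecting (w1)--(w4).

\section{Proof of the main results}\label{proofs}

Throughout this section $C$ and $c$ denote positive constants, which may change
from line to line.

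\subsection{Proof of Theorem~\ref{material}}

Let $\eta$ be as in (i). For small $|t|$ the map $x\mapsto x+t\eta(x)$ is a
diffeomorphism of $\R^3$ that fixes $\psi(\Gamma_0)$ and the complement of
$\mathcal{C}$. Hence $\psi+t\eta(\psi)\in\mathscr{A}$. By Lemma~\ref{mult} and
dominated convergence, its energy is differentiable at $t=0$, with derivative
\[
\int_\B\big(\Sigma F^T:\nabla\eta(\psi)-b\cdot\eta(\psi)\big)\,dX.
\]
This must vanish, and a change of variables gives (i).

For $\varphi\in\mathscr{V}$ we define
\[
J(\varphi)=\int_\B\big((F^T\Sigma-W\Id):\nabla\varphi-b\cdot F\varphi\big)\,dX.
\]
The integral converges by (w2). Suppose that $\varphi\cdot N\leq0$ on $\Gamma$, and
let $\phi_t$ be the flow of $\varphi$. For $t\geq0$ it maps $\overline\B$ into
itself, and since it is an open map it also maps $\B$ into $\B$. It fixes
$\Gamma_0$. Consequently $\psi_t=\psi\circ\phi_t$ belongs to $\mathscr{A}$ for small
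$t\geq0$, and $\psi_t\to\psi$ in $W^{1,p}$ as $t\to0$.

Put $G_t=\nabla\phi_t\circ\phi_t^{-1}$, so that $G_t=\Id+t\nabla\varphi+o(t)$
uniformly. Changing variables,
\[
\int_\B W(\nabla\psi_t)\,dX-\int_\B W\,dX
=\int_{\phi_t(\B)}\Big(\frac{W(FG_t)}{\det G_t}-W(F)\Big)dX
-\int_{\B\setminus\phi_t(\B)}W\,dX.
\]
By Lemma~\ref{mult} and dominated convergence, the first term on the right equals
$t\int_\B(F^T\Sigma-W\Id):\nabla\varphi\,dX+o(t)$. Since
$(\psi_t-\psi)/t\to F\varphi$ in $L^1(\B)$, the potential energy changes by
$-t\int_\B b\cdot F\varphi\,dX+o(t)$. Minimality therefore gives the basic
inequality
\begin{equation}\label{basic}
0\leq\limsup_{t\to0}\frac1t\int_{\B\setminus\phi_t(\B)}W\,dX\leq J(\varphi).
\end{equation}

If $\varphi\cdot N=0$ on $\Gamma$, we may apply~\eqref{basic} to $\pm\varphi$ and
obtain $J(\varphi)=0$. Thus $J(\varphi)$ depends only on the function
$-\varphi\cdot N\in C^1_c(\Gamma)$, and it is a positive linear functional of it.
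Hence there is a non-negative Radon measure $\mu$ on $\Gamma$ such that
\begin{equation}\label{mu}
J(\varphi)=-\int_\Gamma\varphi\cdot N\,d\mu,\qquad\text{for all }\varphi\in\mathscr{V}.
\end{equation}

\begin{Lemma}\label{layer}
If $f\geq0$ is continuous and has compact support in $\R^3\setminus\Gamma_0$, then
\[
\limsup_{t\to0}\frac1t\int_{\B_t}f\,W\,dX\leq\int_\Gamma f\,d\mu.
\]
\end{Lemma}
\begin{proof}
For a compact set $E\subset\Gamma$ let $E_t=\{X-sN(X):X\in E,\ 0<s<t\}$. Choose
$\varphi=-\theta N$, where $0\leq\theta\leq1$ is a smooth function that equals one
near $E$ and is supported in a small neighbourhood of $E$. For small $t$, each point
of $E_t$ has the form $\phi_s(X)$ with $X\in E$ and $0<s<t$. It cannot equal
$\phi_t(Y)$ with $Y\in\B$, for then $X=\phi_{t-s}(Y)\in\B$. Hence
$E_t\subset\B\setminus\phi_t(\B)$. Using~\eqref{basic} and~\eqref{mu}, and shrinking
the support of $\theta$ to $E$, we find
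\begin{equation}\label{layerE}
\limsup_{t\to0}\frac1t\int_{E_t}W\,dX\leq\mu(E).
\end{equation}
Now let $E^0\subset\Gamma$ be a compact neighbourhood of $\Gamma\cap\supp f$ in
$\Gamma$. Given $\eps>0$, put $E^j=\{X\in E^0:f(X)\geq j\eps\}$ for $j\geq1$. For
small $t$ we have, on $\B_t$,
\[
f\leq2\eps\,\mathbf{1}_{E^0_t}+\eps\sum_{j\geq1}\mathbf{1}_{E^j_t},
\]
and the sum is finite. By~\eqref{layerE}, the upper limit in the lemma is at most
$2\eps\mu(E^0)+\int_\Gamma f\,d\mu$. Let $\eps\to0$.
\end{proof}

Taking $f=|\varphi|$ proves (ii). To prove (iii), let $\varphi\in\mathscr{V}$ and let
$t$ be small. By~\eqref{mu}, $J(\varphi)=J(\chi(d/t)\varphi)$ for every
$\chi\in C^1(\R)$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. By dominated
convergence the same is true for $\chi(s)=(1-s)_+$. In $\B_t$ we then have
\[
\nabla\big(\chi(d/t)\varphi\big)=\chi(d/t)\nabla\varphi+t^{-1}\varphi\otimes N.
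\]
The terms without the factor $t^{-1}$ are integrals of fixed integrable functions
over $\B_t$, up to a bounded factor, so they tend to zero. Therefore
\[
\frac1t\int_{\B_t}(F\varphi)\cdot(\Sigma N)\,dX
=\frac1t\int_{\B_t}(\varphi\cdot N)\,W\,dX-\int_\Gamma\varphi\cdot N\,d\mu+o(1).
\]
If $\varphi\cdot N\geq0$ on $\Gamma$, apply Lemma~\ref{layer} to a function $f$ that
equals $(\varphi\cdot N)_+$ near $\Gamma$. This gives~\eqref{weaksignorini}. For
tangential $\varphi$ we use~\eqref{weaksignorini} for both $\varphi$ and $-\varphi$.
\qed

\subsection{Proof of Theorem~\ref{geometry}}

Write $\B$ near a point of $\Gamma$ as $\{X_3>g(X')\}$, where $X'=(X_1,X_2)$ ranges
over a small disc $O$. Put $u_s(X')=\psi(X',g(X')+s)$. By
Theorem~\ref{material}(ii) and (w1),
\[
\int_0^t\int_O|\nabla u_s|^p\,dX'\,ds\leq Ct\qquad\text{for small }t.
\]
Hence $u_{s_j}$ is bounded in $W^{1,p}(O)$ along some sequence $s_j\to0$. Since
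$u_s\to u_0$ uniformly, it follows that $u_0\in W^{1,p}(O)$.

As $p>2$, the map $u_0$ is differentiable almost everywhere~\cite[Sec.~6.2]{EG}.
Morrey's inequality on squares and H\"older's inequality give
\[
\Ha(u_0(O'))\leq C(\meas O')^{1-2/p}\,\|\nabla u_0\|^2_{L^p(O)}
\]
for open sets $O'\subset O$. This proves (i). It also shows that $\psi$ maps null
subsets of $\Gamma$ to $\Ha$-null sets.

For $X\in\Gamma$ let
\[
m(X,r)=\frac1{r^3}\int_{\B\cap B_r(X)}W\,dY.
\]
We have $\Ha(E\cap B_r(Y))\leq Cr^2$ for compact $E\subset\Gamma$, and this measure
vanishes unless $Y$ is within distance $r$ of $E$. Fubini's theorem and
Theorem~\ref{material}(ii) therefore give
\begin{equation}\label{mbound}
M_E:=\limsup_{r\to0}\int_Em(X,r)\,d\Ha(X)<\infty.
\end{equation}
We call $X\in\Gamma$ \emph{regular} if $\psi|_\Gamma$ is differentiable at $X$ and
$\liminf_{r\to0}m(X,r)<\infty$. By Fatou's lemma, almost every point is regular. We
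denote by $\ell(X)$ the smaller singular value of the differential.

\subsubsection*{Rescaling at a regular point}

Fix a regular point $X_0$, put $x_0=\psi(X_0)$, and let $r_k\to0$ be a sequence with
\begin{equation}\label{bounded}
m(X_0,r_k)\leq\Lambda.
\end{equation}
Choose coordinates in which $X_0=0$ and $\B$ is locally $\{X_3>g(X')\}$, with
$g(0)=0$ and $\nabla g(0)=0$. Let $A:\R^2\to\R^3$ be the differential of
$\psi|_\Gamma$ at $X_0$. Define
\[
\Theta_k(Z)=\big(r_kZ',\ r_kZ_3+g(r_kZ')\big),\qquad
H_\kappa=\{|Z|<\kappa,\ Z_3>0\},\qquad H=H_{1/2}.
\]
Then $\det\nabla\Theta_k=r_k^3$ and $\nabla\Theta_k/r_k\to\Id$ uniformly on $B_1$.
For large $k$ we have $\Theta_k(H)\subset\B\cap B_{r_k}(X_0)$. On $\overline H$ we set
\[
\psi_k=\frac{\psi\circ\Theta_k-x_0}{r_k},\qquad W_k=W(F\circ\Theta_k),
\qquad\text{so that}\quad\int_HW_k\,dZ\leq\Lambda.
\]
By (w1) the maps $\psi_k$ are bounded in $W^{1,p}(H)$. After passing to a subsequence
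they converge uniformly on $\overline H$ to a map $\psi_\infty$, which satisfies
\begin{equation}\label{holder}
\psi_\infty(Z',0)=AZ',\qquad
|\psi_\infty(Z)-\psi_\infty(Y)|\leq C_1|Z-Y|^{1-3/p}.
\end{equation}
Let $Z\in\overline{H_{1/4}}$ with $Z_3>0$. For large $k$, the ball of radius
$r_kZ_3/2$ about $\Theta_k(Z)$ lies in $\Theta_k(H)$ and contains no point of
$\Gamma$. Applying Lemma~\ref{gap} to this ball and letting $k\to\infty$, we obtain
\begin{equation}\label{separation}
|\psi_\infty(Z)-AY'|\geq c_1Z_3^{\,q/(q-3)},\qquad
\text{for }Z\in\overline{H_{1/4}},\ |Y'|\leq1/2.
\end{equation}
The constants $C_1$ and $c_1$ depend only on $W$ and $\Lambda$.

We now introduce the retreat at scale $r_k$. Fix $\theta\in C_c^\infty(B_{1/2})$ with
$0\leq\theta\leq1$ and $\theta=1$ on $B_{1/3}$. For small $\eps>0$ put
\[
\lambda_\eps(Z)=Z+\eps\,\theta(Z)e_3,\qquad
\vartheta_k=\Theta_k\circ\lambda_\eps\circ\Theta_k^{-1},
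\]
where $\vartheta_k$ is extended by the identity outside $\Theta_k(B_{1/2})$. This is a
diffeomorphism that maps $\B$ into $\B$. Since $\nabla\Theta_k$ does not depend on
$Z_3$, we have $|\nabla\vartheta_k-\Id|\leq C\eps$. Moreover
$\lambda_\eps(H)\subset H\setminus L_\eps$, where
\[
L_\eps=\{|Z'|<1/4,\ 0<Z_3<\eps\}.
\]
By Lemma~\ref{mult} and a change of variables, every $\chi\in W^{1,p}(\B)$ with
$\det\nabla\chi>0$ a.e.\ satisfies
\begin{equation}\label{retreat}
\int_{\Theta_k(H)}W(\nabla(\chi\circ\vartheta_k))\,dX
\leq(1+C\eps)\int_{\Theta_k(H\setminus L_\eps)}W(\nabla\chi)\,dX.
\end{equation}

Suppose that a map $\tilde\psi\in\mathscr{A}$ coincides with $\psi$ outside
$\Theta_k(H)$, differs from $\psi$ by $O(r_k)$, and has stored energy $O(r_k^3)$ in
$\Theta_k(H)$. Then it is close to $\psi$ in $W^{1,p}$ for large $k$, and its
potential energy differs from that of $\psi$ by $O(r_k^4)$. By minimality,
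\begin{equation}\label{compare}
\int_HW_k\,dZ\leq\frac1{r_k^3}\int_{\Theta_k(H)}W(\nabla\tilde\psi)\,dX+O(r_k).
\end{equation}
Taking $\tilde\psi=\psi\circ\vartheta_k$ and using~\eqref{retreat}, we find
\begin{equation}\label{thin}
\limsup_{k\to\infty}\int_{L_\eps}W_k\,dZ\leq C\Lambda\eps,
\end{equation}
with $C$ independent of $\eps$.

\begin{Lemma}\label{rank}
At every regular point, $\ell(X_0)>0$.
\end{Lemma}
\begin{proof}
Fix a small $\eps$ and let $k$ be large. By~\eqref{thin}, the mean value of $W_k$ over
$L_\eps$ is bounded independently of $\eps$. The same is true of the mean value of
$\eps^{-1}|\psi_k(Z)-\psi_k(Z',0)|$, as we see by integrating
$|\partial_3\psi_k|\leq CW_k$ along vertical segments. By Chebyshev's inequality
there is a set $L'\subset L_\eps$ of measure at least $c\eps$ on which
\[
W_k\leq C,\qquad|\psi_k(Z)-\psi_k(Z',0)|\leq C\eps.
\]
Condition (w3) implies $W(F)\geq c(\det F)^{1-q/3}$. Hence $\det\nabla\psi_k\geq c$ on
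$L'$, and by injectivity $\meas\psi_k(L')\geq c\eps$.

If $A$ had rank at most one, then by~\eqref{holder} the set $\psi_k(L')$ would lie
within distance $C\eps$ of a fixed bounded segment for large $k$. Its measure would
be at most $C\eps^2$. For small $\eps$ this is a contradiction.
\end{proof}

\begin{Lemma}\label{halfspace}
Let $0<\ell_0\leq\ell(X_0)$. There are constants $\kappa\in(0,1/4)$ and $a>0$,
depending only on $W$, $\Lambda$ and $\ell_0$, a unit normal $n$ to the plane
$A(\R^2)$, and a radius $\rho_0>0$, with the following properties.
\begin{itemize}
\item[\rm(a)] $\psi_\infty\cdot n<0$ on $\overline{H_\kappa}\cap\{Z_3>0\}$, and
$|\psi_\infty|\geq2a$ on $S=\{|Z|=\kappa,\ Z_3\geq0\}$.
\item[\rm(b)] For each $\delta>0$, the set $Q_\delta=\{z\in B_a:z\cdot n<-\delta\}$ is
contained in $\psi_k(H_\kappa)$ for large $k$.
\item[\rm(c)] For large $k$, every $X\in\overline\B$ with $|X-X_0|\leq\rho_0$ and
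$|\psi(X)-x_0|<ar_k$ belongs to $\Theta_k(\overline{H_\kappa})$.
\end{itemize}
\end{Lemma}
\begin{proof}
Choose $\kappa<1/4$ with $C_1\kappa^{1-3/p}\leq\ell_0/2$. Let
$Z\in\overline{H_\kappa}$ with $Z_3>0$. If $\psi_\infty(Z)=AY'$ for some $Y'$, then
$|Y'|\leq1/2$ by~\eqref{holder}, which contradicts~\eqref{separation}. Thus the
connected set $\psi_\infty(\overline{H_\kappa}\cap\{Z_3>0\})$ lies on one side of the
plane $A(\R^2)$. This determines $n$. On $S$, by~\eqref{holder}
and~\eqref{separation},
\[
|\psi_\infty(Z)|\geq\max\big\{c_1Z_3^{\,q/(q-3)},\ \ell_0|Z'|-C_1Z_3^{\,1-3/p}\big\}.
\]
The right-hand side has a positive minimum on $S$. We choose $a\leq\ell_0\kappa/2$ so
that $2a$ does not exceed this minimum. This proves (a).

To prove (b), fix $Z_*\in H_\kappa$ with $|\psi_\infty(Z_*)|<a$. It suffices to
consider $\delta<-\psi_\infty(Z_*)\cdot n$. For large $k$ the convex set $Q_\delta$
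contains $\psi_k(Z_*)$. It does not meet $\psi_k(\partial H_\kappa)$, because
$|\psi_k|>a$ on $S$ and $|\psi_k\cdot n|<\delta$ on the flat part of
$\partial H_\kappa$. Since $\psi_k(H_\kappa)$ is open and its boundary lies in
$\psi_k(\partial H_\kappa)$, it contains $Q_\delta$.

To prove (c), choose $\rho_0$ so small that $\partial\B\cap\overline{B_{\rho_0}}$ is
part of the graph of $g$, lies in $\Gamma$, and
\begin{equation}\label{lower}
|\psi(X)-x_0|\geq\tfrac12\ell_0|X'|\qquad\text{on }\Gamma\cap\overline{B_{\rho_0}}.
\end{equation}
By~\eqref{lower} and Lemma~\ref{gap}, $X_0$ is the only preimage of $x_0$ in
$\overline\B\cap\overline{B_{\rho_0}}$. Consider the open set
$V_k=(\B\cap B_{\rho_0})\setminus\Theta_k(\overline{H_\kappa})$. Its boundary is
contained in the union of the three sets
\[
\overline\B\cap\partial B_{\rho_0},\qquad\Theta_k(S),\qquad
\{X\in\Gamma\cap\overline{B_{\rho_0}}:|X'|\geq\kappa r_k\}.
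\]
For large $k$ their images do not meet $B_{ar_k}(x_0)$. This follows from
compactness, from (a), and from~\eqref{lower}, respectively. Hence the open set
$\psi(V_k)$ either contains this ball or is disjoint from it. It does not contain
$x_0$, so it is disjoint from the ball. Every point of
$\overline\B\cap\overline{B_{\rho_0}}$ outside $\Theta_k(\overline{H_\kappa})$ lies in
$V_k$ or in one of the three sets, and (c) follows.
\end{proof}

We can now prove (ii). Let $\rho\leq\rho_0$ and $D=\psi(\B\cap B_\rho(X_0))$. Since
$x_0\notin\psi(\overline\B\cap\partial B_\rho)$, the points of $\partial D$ close to
$x_0$ have the form $\psi(X)$ with $X\in\Gamma\cap B_\rho$. For these points,
differentiability and~\eqref{lower} give
\[
(\psi(X)-x_0)\cdot n=o(|\psi(X)-x_0|).
\]
So, given $\eps\in(0,1)$, there is $\delta>0$ such that neither of the convex sets
\[
\{x_0+z:|z|<\delta,\ \pm z\cdot n>\eps|z|\}
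\]
meets $\partial D$. Each of them is therefore contained in $D$ or disjoint from $D$.
For large $k$, we have $x_0-\frac a2r_kn\in D$ by Lemma~\ref{halfspace}(b), and
$x_0+\frac a2r_kn\notin D$ by Lemma~\ref{halfspace}(a) and (c). This
proves~\eqref{cones}.

Property~\eqref{cones} determines $n$, so $n$ depends on $X_0$ only and not on the
sequence $r_k$. It also shows that $X\mapsto n(X)$ is measurable. Indeed, $n(X)$ is
determined up to sign by the differential, the sign is decided by~\eqref{cones} with
rational $\rho$ and rational multiples of $n$, and the set of pairs $(X,x)$ with
$x\in\psi(\B\cap B_\rho(X))$ is open.

Finally, the non-regular points of $\Gamma$ have an $\Ha$-null image. Together with
Lemma~\ref{gap}, this shows that all preimages of $\Ha$-almost every point of
$\psi(\Gamma)\setminus\psi(\Gamma_0)$ are regular points of $\Gamma$. Let $X\neq Y$ be
two of them. For small $\rho$ the sets $\psi(\B\cap B_\rho(X))$ and
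$\psi(\B\cap B_\rho(Y))$ are disjoint. By the first line of~\eqref{cones}, with $\eps$
arbitrarily small, this forces $n(Y)=-n(X)$. A third preimage is then impossible, and
(iii) is proved.
\qed

\subsection{Proof of Theorem~\ref{spatial}}

The main step is the following statement at a single point.

\begin{Proposition}\label{slide}
Let $\Lambda,\ell_0>0$, let $a$ be the constant of Lemma~\ref{halfspace}, and put
$R=2/a$. Let $X_0$ be a regular point with $\ell(X_0)\geq\ell_0$. If $s_k\to0$ and
$m(X_0,Rs_k)\leq\Lambda$, then $\mathfrak{d}(X_0,s_k)\to0$.
\end{Proposition}
\begin{proof}
Suppose not. Along a subsequence there are fields $\eta_k$, admissible in the
definition of $\mathfrak{d}$, with $T_{X_0,s_k}(\eta_k)\leq-\delta_0<0$. We use the
rescaling of the previous subsection with $r_k=Rs_k$. Passing to a further
subsequence, we may assume that $\psi_k\to\psi_\infty$ and that the fields
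$\xi_k(z)=\eta_k(Rz)$ converge in $C^1$ to a field $\xi$. This field is supported in
$\overline{B_{a/2}}$ and satisfies $\xi\cdot n\leq0$ on $n^\perp$. Define
\[
\tau_k(\xi)=\int_{H_\kappa}(\Sigma F^T)(\Theta_k(Z)):\nabla\xi(\psi_k(Z))\,dZ.
\]
For large $k$ we have
$\Theta_k(H_\kappa)\subset B_{\sqrt{s_k}}(X_0)\subset B_{\rho_0}(X_0)$. Hence
Lemma~\ref{halfspace}(c) and a change of variables give
$T_{X_0,s_k}(\eta_k)=R^2\tau_k(\xi_k)$. By (w2),
\[
|\tau_k(\xi_k)-\tau_k(\xi)|\leq K\Lambda\|\nabla\xi_k-\nabla\xi\|_{L^\infty}\to0.
\]
We therefore reach a contradiction if we show that
\begin{equation}\label{goal}
\liminf_{k\to\infty}\tau_k(\xi)\geq0.
\end{equation}

Let $\Phi_t$ be the flow of $\xi$. For $t\geq0$ it maps the open half-space
$\{z\cdot n<0\}$ into itself. It maps $B_a$ onto itself and is the identity outside
$B_{a/2}$. Fix small numbers $t,\eps>0$, and define
\[
\hat\psi=
\begin{cases}
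x_0+r_k\,\Phi_t\big((\psi-x_0)/r_k\big)&\text{in }\Theta_k(H_\kappa),\\
\psi&\text{elsewhere in }\B,
\end{cases}
\qquad\qquad\tilde\psi=\hat\psi\circ\vartheta_k.
\]
For large $k$ the two formulas for $\hat\psi$ agree near $\Theta_k(S)$, by
Lemma~\ref{halfspace}(a). Thus $\hat\psi\in W^{1,p}(\B)$ and $\det\nabla\hat\psi>0$
almost everywhere. The map $\hat\psi$ slides one surface and may well violate
injectivity. We claim that the retreat repairs this, so that
$\tilde\psi\in\mathscr{A}$ for large $k$.

Let $H'=H_\kappa\cap\{Z_3\geq\eps\}$. Since $\lambda_\eps(H)$ does not meet $L_\eps$,
\[
\vartheta_k(\B)\subset\Theta_k(H')\cup\big(\B\setminus\Theta_k(H_\kappa)\big).
\]
By Lemma~\ref{halfspace}(a), for large $k$ the sets $\psi_k(H')$ lie in a fixed
compact subset of $\{z\cdot n<0\}$. So do the sets $\Phi_t(\psi_k(H'))$. Hence there
is $\delta>0$, independent of $k$, such that each point of $\psi_k(H')$ is either
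fixed by $\Phi_t$ or mapped into $Q_\delta$. By Lemma~\ref{halfspace}(b) we conclude
that, for large $k$,
\[
\Phi_t(\psi_k(H'))\subset\psi_k(H_\kappa),\qquad\text{that is,}\qquad
\hat\psi(\Theta_k(H'))\subset\psi(\Theta_k(H_\kappa)).
\]
By Lemma~\ref{gap}, $\hat\psi$ is injective on $\Theta_k(H')$ and on
$\B\setminus\Theta_k(H_\kappa)$, and the last inclusion shows that the two images are
disjoint. Therefore $\tilde\psi$ is injective on $\B$, and
$\tilde\psi(\B)\subset\psi(\B)\subset\mathcal{C}$. Also $\tilde\psi=\psi$ on
$\Gamma_0$.

It remains to estimate the energy. Since $\nabla\Phi_t=\Id+t\nabla\xi+o(t)$
uniformly, (w4) and (w2) give
\[
\frac1{r_k^3}\int_{\Theta_k(H)}W(\nabla\hat\psi)\,dX
\leq\int_HW_k\,dZ+t\,\tau_k(\xi)+o(t),
\]
where $o(t)$ is independent of $k$ and $\eps$. In particular the left-hand side is
bounded. Applying~\eqref{retreat} with $\chi=\hat\psi$, we obtain
\[
\frac1{r_k^3}\int_{\Theta_k(H)}W(\nabla\tilde\psi)\,dX
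\leq\int_HW_k\,dZ+t\,\tau_k(\xi)+o(t)+C\eps.
\]
This completes the proof that $\tilde\psi\in\mathscr{A}$. Since
$|\tilde\psi-\psi|=O(r_k)$, we may use~\eqref{compare}, which yields
\[
t\,\tau_k(\xi)\geq-o(t)-C\eps-O(r_k).
\]
Let $k\to\infty$, then $\eps\to0$, and finally divide by $t$ and let $t\to0$. This
proves~\eqref{goal}.
\end{proof}

The function $\mathfrak{d}(\cdot,r)$ is measurable. Indeed, $T_{X,r}(\eta)$ is
continuous in $X$ and in $\eta\in C^1$, and the classes of admissible fields for
different normals are rotated copies of each other. The supremum is therefore lower
semicontinuous in the pair $(X,n)$, and $n(\cdot)$ is measurable.

Fix $E$ and $\delta$ as in the theorem, and let $\Lambda,\ell_0>0$. Let $E'$ be the
set of regular points of $E$ with $\ell\geq\ell_0$. By Proposition~\ref{slide} and
dominated convergence,
\[
\lim_{r\to0}\Ha\big(\{X\in E':m(X,Rr)\leq\Lambda,\ \mathfrak{d}(X,r)>\delta\}\big)=0.
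\]
Using~\eqref{mbound} and Chebyshev's inequality, we deduce that
\[
\limsup_{r\to0}\Ha\big(\{X\in E:\mathfrak{d}(X,r)>\delta\}\big)
\leq\Ha(E\setminus E')+\frac{M_E}{\Lambda}.
\]
By Lemma~\ref{rank}, the right-hand side tends to zero as $\ell_0\to0$ and
$\Lambda\to\infty$. This proves the theorem.
\qed

\subsection{Proof of Corollary~\ref{gravity}}

For $\chi\in\mathscr{A}$ let
$\varrho_\chi=(\varrho_{\mathrm{ref}}/\det\nabla\chi)\circ\chi^{-1}$, extended by zero.
As observed in~\cite{CL}, this density has compact support and belongs to
$L^{1+s}(\R^3)$, and the gravitational energy of $\chi$ equals
$-\frac12\mathcal{D}(\varrho_\chi)$, where
\[
\mathcal{D}(\varrho)=\int_{\R^3}\int_{\R^3}\frac{\varrho(x)\varrho(y)}{|x-y|}\,dx\,dy.
\]
This is finite by the Hardy--Littlewood--Sobolev inequality. Since $1+s>3$, the
potential $V=-\varrho_\psi*|x|^{-1}$ is of class $C^1$. The quadratic form
$\mathcal{D}$ is non-negative~\cite[Th.~9.8]{LL}. Expanding
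$\mathcal{D}(\varrho_\chi-\varrho_\psi)\geq0$ gives
\[
-\tfrac12\mathcal{D}(\varrho_\chi)+\tfrac12\mathcal{D}(\varrho_\psi)
\leq\int_{\R^3}V(\varrho_\chi-\varrho_\psi)\,dx
=\int_\B\varrho_{\mathrm{ref}}\big(V(\chi)-V(\psi)\big)\,dX.
\]
Hence $\psi$ also minimizes~\eqref{energy} with
$U(X,x)=\varrho_{\mathrm{ref}}(X)V(x)$, and
Theorems~\ref{material}--\ref{spatial} apply. Since $\Gamma=\partial\B$ is compact and
$\partial\psi(\B)\subset\psi(\partial\B)$, the last assertion follows from
Theorem~\ref{geometry}(i).
\qed

\begin{thebibliography}{99}

\bibitem{Ball81} J.~M.~Ball: Global invertibility of Sobolev functions and the
interpenetration of matter. Proc. Roy. Soc. Edinburgh Sect. A {\bf 88} (1981),
315--328.

\bibitem{Ball02} J.~M.~Ball: Some open problems in elasticity. In: Geometry,
Mechanics, and Dynamics, Springer, New York (2002), 3--59.

\bibitem{BOP} P.~Bauman, N.~C.~Owen, D.~Phillips: Maximum principles and a priori
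estimates for a class of problems from nonlinear elasticity. Ann. Inst. H. Poincar\'e
Anal. Non Lin\'eaire {\bf 8} (1991), 119--157.

\bibitem{CL} S.~Calogero, T.~Leonori: Ground states of self-gravitating elastic
bodies. arXiv preprint (2012).

\bibitem{CGK} A.~\v{C}e\v{s}\'ik, G.~Gravina, M.~Kampschulte: Inertial evolution of
non-linear viscoelastic solids in the face of (self-)collision. Calc. Var. Partial
Differential Equations {\bf 63} (2024).

\bibitem{CN} P.~G.~Ciarlet, J.~Ne\v{c}as: Injectivity and self-contact in nonlinear
elasticity. Arch. Rational Mech. Anal. {\bf 97} (1987), 171--188.

\bibitem{EG} L.~C.~Evans, R.~F.~Gariepy: Measure Theory and Fine Properties of
Functions. CRC Press, Boca Raton (1992).

\bibitem{HS} D.~Habeck, F.~Schuricht: Contact between nonlinearly elastic bodies.
Proc. Roy. Soc. Edinburgh Sect. A {\bf 136} (2006).

\bibitem{IO} T.~Iwaniec, J.~Onninen: $n$-harmonic mappings between annuli. Mem. Amer.
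Math. Soc. {\bf 218} (2012).

\bibitem{KRe} S.~Kr\"omer, P.~Reiter: Nonlinear elasticity with vanishing nonlocal
self-repulsion. Proc. Roy. Soc. Edinburgh Sect. A, published online (2023).

\bibitem{KRo} S.~Kr\"omer, T.~Roub\'i\v{c}ek: Quasistatic viscoelasticity with
self-contact at large strains. J. Elasticity {\bf 142} (2020).

\bibitem{LL} E.~H.~Lieb, M.~Loss: Analysis, 2nd edition. American Mathematical
Society, Providence (2001).

\bibitem{MM} M.~Marcus, V.~J.~Mizel: Transformations by functions in Sobolev spaces
and lower semicontinuity for parametric variational problems. Bull. Amer. Math. Soc.
{\bf 79} (1973), 790--795.

\bibitem{P} A.~Z.~Palmer: Variations of deformations with self-contact on Lipschitz
domains. Set-Valued Var. Anal. {\bf 27} (2019).

\bibitem{PH} A.~Z.~Palmer, T.~J.~Healey: Injectivity and self-contact in
second-gradient nonlinear elasticity. Calc. Var. Partial Differential Equations
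{\bf 56} (2017).

\bibitem{S} F.~Schuricht: Variational approach to contact problems in nonlinear
elasticity. Calc. Var. Partial Differential Equations {\bf 15} (2002), 433--449.

\bibitem{Sv} V.~\v{S}ver\'ak: Regularity properties of deformations with finite
energy. Arch. Rational Mech. Anal. {\bf 100} (1988), 105--127.

\end{thebibliography}

\end{document}
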